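\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{q}{Question}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ol}{\overline}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Random harmonic polynomials]{On the zeros of random harmonic polynomials: Wilmshurst's bound in every pencil}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wilmshurst conjectured that $p+\ol{q}$ has at most $3n-2+m(m-1)$ zeros when $\deg p=n>\deg q=m$. This is known to fail by an unbounded factor. We prove that it is nevertheless asymptotically correct for all but a tiny part of every pencil: for arbitrary $p$ and $q$, the polynomial $p+\ol{\lambda q}$, $1\le|\lambda|\le2$, has at most $(1+o(1))(3n+m^2)$ zeros unless $\lambda$ lies in a set of area $\exp(-n^\kappa)$. In the mean, the bound improves to $(1+o(1))(n+m^2)$. Both bounds are asymptotically sharp, uniformly in $m$, and they apply to every centered complex Gaussian model in which $p$ and $q$ are independent.
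\end{abstract}

\maketitle

\section{Introduction}

Let $p$ and $q$ be complex polynomials of degrees $n>m\ge1$, and let $N_F$ count the distinct zeros of the harmonic polynomial
$$F(z)=p(z)+\ol{q(z)}.$$
A zero is \emph{sense-reversing} if $|p'|<|q'|$ there, and \emph{singular} if $|p'|=|q'|$. Write $N_-$ for the number of sense-reversing zeros. When there are no singular zeros, the argument principle \cite{DHL} gives
\begin{equation}\label{eq:arg}
N_F=n+2N_-.
\end{equation}
Using B\'ezout's theorem, Wilmshurst \cite{Wilm} showed that $N_F\le n^2$ in all cases.

\subsection{Wilmshurst's conjecture}

In the same paper he proposed the bound
\begin{equation}\label{eq:wilm}
N_F\le 3n-2+m(m-1).
\end{equation}
Khavinson and \'Swi\c{a}tek \cite{KS} proved it for $m=1$ by means of Fatou's theorem on attracting fixed points, and Geyer \cite{Geyer} showed that it is sharp in that case. Counterexamples were found in \cite{LLL,HLLM}. Lundberg \cite{Lund} then obtained examples with at least $n\sqrt m$ zeros, so (\ref{eq:wilm}) fails even in order of magnitude. In the other direction, Lundberg, Rosen and Zhang \cite{LRZ} recently proved that $N_F\le(4m+1)n-5m$.

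\subsection{A probabilistic version of the conjecture}

The expectation $\EE N_F$ has been computed for a number of Gaussian models, one at a time \cite{LiWei,LL,TT,LuWang}. For $m$ proportional to $n$, Li and Wei \cite{LiWei} found $\EE N_F\sim n$ in the Kostlan model, while Lerario and Lundberg \cite{LL} found growth of order $n^{3/2}$ in the truncated model. The latter authors read these results as pointing to a probabilistic form of (\ref{eq:wilm}), but stressed that the outcome depends on the definition of ``random''. This leads to the following question.

\begin{q}\label{q:main}
Does a typical harmonic polynomial obey Wilmshurst's bound, regardless of the model?
\end{q}

We show that, asymptotically, it does, and that a single random complex number provides enough randomness. We fix \emph{arbitrary} $p$ and $q$ and consider the pencil
$$F_\lambda=p+\ol{\lambda q},\qquad N(\lambda):=N_{F_\lambda},\qquad \lambda\in\CC\setminus\{0\}.$$
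This point of view is borrowed from smoothed analysis \cite{ST}.

\subsection{Asymptotic bounds for every pencil}

In the next three statements $\kappa>0$ and $n_0$ are absolute constants, $n\ge n_0$, and $1\le m<n$.

\begin{thm}\label{thm:main}
For all polynomials $p,q$ of degrees $n,m$, we have
$$N(\lambda)\le(1+n^{-\kappa})(3n+m^2)$$
for every $\lambda$ in the annulus $1\le|\lambda|\le2$ outside a set of area at most $\exp(-n^\kappa)$.
\end{thm}

The quantity $3n+m^2$ equals the right side of (\ref{eq:wilm}) up to a factor $1+O(n^{-1/2})$. Since $q$ can be rescaled, the choice of annulus is immaterial. In particular, a counterexample that exceeds (\ref{eq:wilm}) by a fixed factor is extremely unstable: it loses this property when $q$ is multiplied by a suitable number within $\exp(-n^\kappa/3)$ of $1$.

If the phase of $\lambda$ is averaged over the whole circle, the factor $3$ disappears.

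\begin{thm}\label{thm:mean}
For all polynomials $p,q$ of degrees $n,m$ and all $h\ge\exp(-n^\kappa)$,
$$\frac1{2\pi h}\int_0^h\int_0^{2\pi}N(e^{s+i\vartheta})\,d\vartheta\,ds\le(1+n^{-\kappa})(n+m^2).$$
\end{thm}

These results answer Question \ref{q:main} for a class of models that includes those of \cite{LiWei,LL} with $m<n$.

\begin{cor}\label{cor:gauss}
Let $q$ be a centered, circularly symmetric complex Gaussian polynomial of degree $m$, with any covariance. Let $p$ be any random polynomial of degree $n$ that is independent of $q$. Then
$$\EE N_F\le(1+n^{-\kappa})(n+m^2),$$
$$\PP\left\{N_F>(1+n^{-\kappa})(3n+m^2)\right\}\le\exp(-n^\kappa).$$
\end{cor}

\begin{proof}
Write $q=\sum_{j=1}^r\xi_jq_j$, with fixed polynomials $q_j$, independent standard complex Gaussians $\xi_j$, and $r\le m+1\le n$. The vector $(\xi_j)$ has the law of $\lambda v$, where $v$ is uniform on the unit sphere, $\arg\lambda$ is uniform, $s=\log|\lambda|$ has density $W(s)=2\exp(2rs-e^{2s})/(r-1)!$, and these three are independent. The density $W$ is unimodal, and $W\le\sqrt n$ by Stirling's formula. Therefore, for $h>0$,
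$$\sum_{j\in\mathbb Z}h\sup_{[jh,(j+1)h]}W\le1+2h\sqrt n.$$
Condition on $p$ and $v$. On each annulus $jh\le s\le(j+1)h$, apply Theorem \ref{thm:mean} with $h=\exp(-n^\kappa)$, or Theorem \ref{thm:main} with $h=\log2$. Sum over $j$, and absorb the extra factors by decreasing $\kappa$ and increasing $n_0$.
\end{proof}

For $m\le n^{(1+\kappa)/2}$ and large $n$, the corollary shows that $\EE N_F$ satisfies (\ref{eq:wilm}) itself, with no error term. None of the leading constants above can be lowered, whatever the relative size of $m$ and $n$.

\begin{thm}\label{thm:sharp}
\emph{(a)} For all $n>m\ge1$ there is a model with independent centered complex Gaussian coefficients for which $\EE N_F\ge n+m^2$.

\emph{(b)} Given $\delta>0$, for all large $n$ and all $1\le m<n$ there are $p,q$ of degrees $n,m$ with $N(\lambda)\ge(1-\delta)(3n+m^2)$ for almost every $\lambda$ in the disc $|\lambda-1|\le n^{-2}$.
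\end{thm}

\subsection{Outline}

Section \ref{sec:formula} expresses the mean number of sense-reversing zeros as an integral and states two lemmas. Theorems \ref{thm:main} and \ref{thm:mean} are proved in Section \ref{sec:proof}, where the sense-reversing zeros are sorted into three main classes.
\begin{itemize}
\item About $m^2/2$, at most, lie in discs where $p$ has hardly more zeros than $q$. There B\'ezout's theorem applies with local degrees.
\item At most $n-1$ attract a critical point of $p$, as in \cite{KS}.
\item The rest are controlled by the length of a lemniscate $|p|=|\lambda q|$, and they are negligible.
\end{itemize}
The length estimate (Section \ref{sec:length}) rests on the solution by Lewis and Wu \cite{LewisWu} of a conjecture of Littlewood. The passage from zeros to length uses a local form of Fatou's theorem (Section \ref{sec:fatou}). Section \ref{sec:examples} contains the examples.

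\section{An integral formula for the mean number of zeros}\label{sec:formula}

Below, $C$ and $c$ are positive absolute constants and $n$ is large. We write $D(z,r)$ for an open disc, $\DD_r=D(0,r)$, and $aD$ for the concentric dilation of a disc $D$. Area is $dA$ and arc length is $d\ell$.

Where $pq\ne0$, the zeros of $F_\lambda$ are the preimages of $\lambda$ under
$$\phi=-\ol p/q.$$
The Jacobian of $\log\phi$ is
$$J=|q'/q|^2-|p'/p|^2.$$
Such a zero is sense-reversing exactly when $J>0$, and singular exactly when $J=0$. By Sard's theorem, for almost every $\lambda$ none of them is singular. Put $u=\log|p/q|$ and $d\sigma=dA(\lambda)/|\lambda|^2$. By the area formula, the $\sigma$-mean over $\lambda\in Y$ of the number of sense-reversing zeros in a set $S\subset\{pq\ne0\}$ is
\begin{equation}\label{eq:area}
\cM(S)=\frac1{\sigma(Y)}\int_{S\cap\phi^{-1}(Y)}\max(J,0)\,dA.
\end{equation}

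The first lemma says that lemniscates of a rational function with few poles are short on average.

\begin{lemma}\label{lemma:length}
There is an absolute constant $\beta\in(0,1/12)$ with the following property. Let $R$ be a rational function of degree $n$ with at most $m\le n$ poles in $\CC$, and put
$$u=\log|R|,\quad E=\{1\le u\le2\},\quad\Lambda_s=\{u=s\},\quad\Gamma=n^{-\beta}(m+\sqrt n).$$
For every disc $B$ of radius $r$ and every interval $I\subset[-\frac12,\frac12]$,
\begin{align}
\int_{B\cap E}|\nabla u|\,dA&\le Cr\Gamma,\label{eq:len1}\\
\frac1{|I|}\int_I\ell(\Lambda_s\cap B)\,ds&\le Cr\Gamma\log n\,\log\frac e{|I|}.\label{eq:len2}
\end{align}
\end{lemma}

We use this notation with $R=p/q$. We also record a consequence of the Schwarz lemma, applied to $R-R(z)$:
\begin{equation}\label{eq:schwarz}
|u(z)|\le\tfrac12\ \text{ and }\ u<2\text{ on }D(z,r)\quad\Longrightarrow\quad|u|\le1\text{ on }D(z,r/100).
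\end{equation}

The second lemma replaces Fatou's theorem for a map that is defined only on a disc. For anti-holomorphic $g$ we write $|g'|$ for $|\ol\partial g|$.

\begin{lemma}\label{lemma:fatou}
Let $g$ be anti-holomorphic in $\DD_4$ and let $0<\tau\le1/2$. Let $\zeta_1,\dots,\zeta_k$ be distinct fixed points with $|\zeta_j|\le1$ and $|g'(\zeta_j)|\le1-\tau$. Suppose that no orbit which starts at a critical point of $g$ and stays in $\DD_3$ converges to one of them.

\emph{(a)} Each $\zeta_j$ lies in a domain $\Delta_j\subset\DD_3$ such that $g(\Delta_j)\subset\Delta_j$ and $\ol{\Delta_j}$ meets the circle $|\zeta|=3$.

\emph{(b)} If $|g|\le e^T$ in $\DD_4$, where $T\ge2$, then $k\le C\log(T/\tau)$.
\end{lemma}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:mean}}\label{sec:proof}

Set $L=\lceil n^{\beta/8}\rceil$ and $H=3L$. Note that $e^{L}$ exceeds every fixed power of $n$, and that
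\begin{equation}\label{eq:error}
L^7m\Gamma\le C(n+m^2)/L.
\end{equation}
A \emph{tile} is a set $Y=\{e^{s+i\vartheta}:s\in I,\ \vartheta\in I'\}$, where $I\subset[-\frac12,\frac12]$ and $I'$ are intervals of length at least $e^{-L}$, and $|I'|\le2\pi$. Thus $\sigma(Y)\ge e^{-2L}$.

\begin{prop}\label{prop:tile}
Suppose that $pq$ has only simple zeros. The $\sigma$-mean of $N(\lambda)$ over any tile is at most
$$3n+m^2+C(n+m^2)/L.$$
If $|I'|=2\pi$, the term $3n$ can be replaced by $n$.
\end{prop}

We prove this in Sections \ref{sec:balanced}--\ref{sec:small}. If $n\le(1+1/L)m$ it follows from $N\le n^2$, so assume $n>(1+1/L)m$. Fix the tile $Y$. By (\ref{eq:arg}), the mean of $N$ is $n+2\cM(\CC)$.

\subsection{Balanced discs}\label{sec:balanced}

For a zero $b$ of $q$, let $\nu(t)$ and $\mu(t)$ be the numbers of zeros of $p$ and of $q$ in the disc $|z-b|\le e^t$. Call an integer $t$ \emph{balanced} for $b$ if
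$$\max\{\nu(t+H),\mu(t+H)\}\le(1+1/L)\mu(t).$$
All very negative integers are balanced, and no very large one is. Let $t_b$ be the largest balanced integer. By Vitali's lemma, among the closed discs $|z-b|\le e^{t_b}$ we can select disjoint discs $D_i$ such that $\cC=\bigcup3D_i$ contains all of them.

\begin{lemma}\label{lemma:core}
We have $\cM(\cC)\le\frac12(1+1/L)^2m^2+2m$.
\end{lemma}

\begin{proof}
Let $D_i$ have center $b$ and radius $e^t$, and let it contain $m_i$ zeros of $q$. Remove from $p$ and $q$ the factors $1-(z-b)/(a-b)$ that belong to zeros $a$ with $|a-b|>e^{t+H}$. We obtain polynomials $\tilde p,\tilde q$ of degree at most $d=\lfloor(1+1/L)m_i\rfloor$. On $3D_i$,
$$p=\tilde pe^{g_1},\qquad q=\tilde qe^{g_2},\qquad|g_j|+e^t|g_j'|\le\eps:=8ne^{-H}.$$
Define $\tilde\phi,\tilde J$ from $\tilde p,\tilde q$. Since $\int_{3D_i}|z-a|^{-1}dA\le6\pi e^t$ for every $a$, we have
$$\int_{3D_i}|J-\tilde J|\,dA\le C\eps n.$$
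If $z\in3D_i$ and $\phi(z)\in Y$, then $\tilde\phi(z)$ lies in $Y'=\{\lambda e^w:\lambda\in Y,\ |w|\le2\eps\}$, and $\sigma(Y')\le(1+C\eps e^L)\sigma(Y)$.

For almost every $\lambda$, the polynomial $\tilde p+\ol{\lambda\tilde q}$ has only nonsingular zeros, at most $d^2$ in number by B\'ezout's theorem, and its winding number on large circles is at least $-d$. So it has at most $(d^2+d)/2$ sense-reversing zeros. Applying (\ref{eq:area}) to both pencils,
$$\cM(3D_i)\le\frac{d^2+d}2\,(1+C\eps e^L)+C\eps ne^{2L}\le\frac{d^2+d}2+1.$$
Now sum over $i$, using $m_i\ge1$ and $\sum m_i\le m$.
\end{proof}

\subsection{The region outside the balanced discs}

Let $b$ run over the zeros of $q$, and $b'$ over the zeros of $q'$ with multiplicity. Let $d_{b'}>0$ be the distance from $b'$ to the nearest $b$. Define
$$\omega(z)=\sum_b\frac1{|z-b|}+\sum_{b'}\frac1{|z-b'|},\qquad\cN=\bigcup_{b'}D(b',e^{-H}d_{b'}),$$
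$$X=\{|u|\le2\}\setminus\Big(\bigcup_bD(b,e^{t_b-1})\cup\bigcup_{b'}D(b',e^{-H-1}d_{b'})\Big).$$
For $\lambda\in Y$, every zero of $F_\lambda$ outside $\cC\cup\cN$ lies in $X$. On the disc of $\cN$ about $b'$ we have $J\le|q'/q|^2\le(2m/d_{b'})^2$. Hence
\begin{equation}\label{eq:N}
\cM(\cN)\le4\pi m^3e^{2L-2H}\le1.
\end{equation}

The next lemma expresses the fact that, seen from any $b$, the set $X$ essentially occupies only a few scales.

\begin{lemma}\label{lemma:scales}
There are finitely many discs $B_k$, of radii $r_k$, and weights $w_k>0$ such that
$$\omega\le\sum_k\frac{w_k}{r_k}\mathbf 1_{B_k}\ \text{ on }X,\qquad\sum_kw_k\le CmL^4.$$
\end{lemma}

\begin{proof}
It is enough to bound each term of $\omega$ in this way, with total weight $CL^4$. Fix $b$. On the annulus $A_j=\{e^j\le|z-b|\le e^{j+1}\}$, the function $1/|z-b|$ is bounded by one disc with weight $e$. On each \emph{tiny disc} $D(a,e^{-H}|a-b|)$, where $a\ne b$ is a zero of $pq$, it is bounded by that disc with weight $2e^{-H}$. The tiny discs have total weight less than $1$. Let $X'$ be $X$ with the tiny discs removed. We claim that $X'$ meets at most $CL^4$ annuli $A_j$.

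Only $j\ge t_b-2$ can occur, so it suffices to count $j>t_b$. Put $M=\nu+\mu$ and $\gamma=1/(80HL)$. Call $j$ \emph{crowded} if $M(j+2H)>(1+\gamma)M(j-2H)$. As $M$ increases from $1$ to $n+m$, there are at most $CH\gamma^{-1}\log n\le CL^4$ crowded integers.

Let $j>t_b$ be uncrowded, let $t\in[j,j+1]$, and put $M_0=M(j-2H)$. On $[j-2H,j+2H]$, each of $\nu,\mu$ varies by at most $\gamma M_0$. Let $U(t)$ be the mean of $u$ on the circle $|z-b|=e^t$. By Jensen's formula, $U'=\nu-\mu$ almost everywhere, and on this circle
$$u(z)-U(t)=\sum_{a}\pm\log\frac{|z-a|}{\max(e^t,|a-b|)},$$
where $a$ runs over the zeros of $pq$. Outside the tiny discs, each term has modulus at most $H+1$. The terms with $\log|a-b|\notin(j-2H,j+2H]$ contribute at most $4ne^{1-2H}\le1$ in all, and there are at most $\gamma M_0$ other terms. So if the circle meets $X'$, then
\begin{equation}\label{eq:Usmall}
|U(t)|\le3+\frac{M(t)}{40L}.
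\end{equation}

On the other hand, $U$ increases quickly. If $\mu(j)\le M_0/3$, then $\nu(t)-\mu(t)\ge M_0/4$. If $\mu(j)>M_0/3$, then $\mu(j+H)\le(1+1/L)\mu(j)$. As $j$ is not balanced, this forces $\nu(j+H)>(1+1/L)\mu(j)$, whence
$$\nu(t)-\mu(t)\ge\mu(j)/L-2\gamma M_0\ge M_0/(4L).$$
In both cases the integer $\nu(t)-\mu(t)$ is at least $\max\{1,M(t)/(5L)\}$, hence at least the average of these two numbers.

Suppose that $t$ and $t'\ge t+1$ belong to the same run of consecutive uncrowded intervals, and that both satisfy (\ref{eq:Usmall}). Since $M\ge M(t')/2$ on $[t'-1,t']$,
$$\frac{t'-t}2+\frac{M(t')}{20L}\le U(t')-U(t)\le6+\frac{M(t')}{20L}.$$
Thus $t'-t\le12$, and each run contains a bounded number of annuli that meet $X'$. There are at most $CL^4$ runs, which proves the claim.

Finally, consider $b'$ and its nearest zero $b$. Where $|z-b'|\ge d_{b'}$ we have $1/|z-b'|\le2/|z-b|$. The rest of $X$ lies in $H+1$ annuli about $b'$, each of which costs weight $e$.
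\end{proof}

Combining Lemma \ref{lemma:scales} with Minkowski's inequality and with Lemma \ref{lemma:length}, we obtain
\begin{align}
\int_X\omega^2\,dA&\le Cm^2L^8,\label{eq:w1}\\
\int_{X\cap E}\omega|\nabla u|\,dA&\le CL^4m\Gamma,\label{eq:w2}\\
\frac1{|I|}\int_I\int_{X\cap\Lambda_s}\omega\,d\ell\,ds&\le CL^6m\Gamma.\label{eq:w3}
\end{align}

\subsection{The case of a full annulus}

Let $|I'|=2\pi$. Since $|\nabla u|=|p'/p-q'/q|$, wherever $J>0$ we have $J\le2|q'/q|\,|\nabla u|\le2\omega|\nabla u|$. By (\ref{eq:area}), the coarea formula and (\ref{eq:w3}),
$$\cM(X)\le\frac1{\pi|I|}\int_{X\cap\{u\in I\}}\omega|\nabla u|\,dA\le CL^6m\Gamma.$$
Together with Lemma \ref{lemma:core}, (\ref{eq:N}) and (\ref{eq:error}), this proves the second assertion of Proposition \ref{prop:tile}.

\subsection{The case of a general tile}\label{sec:small}

Let $\cS=\{z\in X:J\le e^{-H}\omega^2\}$. By (\ref{eq:w1}),
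\begin{equation}\label{eq:S}
\cM(\cS)\le Ce^{2L-H}m^2L^8\le1.
\end{equation}
Fix $\lambda\in Y$ and put $s=\log|\lambda|$. Call a sense-reversing zero of $F_\lambda$ \emph{tame} if it lies outside $\cC\cup\cN\cup\cS$. At a tame zero, $1-|p'/(\lambda q')|^2=J/|q'/q|^2\ge e^{-H}$, so
\begin{equation}\label{eq:mult}
|p'/(\lambda q')|\le1-\tau,\qquad\tau:=e^{-H}/2.
\end{equation}

Put $\rho=1/(1000\,\omega)$. Since $|\nabla\omega|\le\omega^2$, the function $\rho$ is $\frac1{1000}$-Lipschitz. As $|q'/q|$ and $|q''/q'|$ are at most $\omega$, it follows that for $\rho(z)>0$,
\begin{equation}\label{eq:affine}
\left|\frac{q(w)}{q(z)}-1\right|\le0.011,\qquad\left|\frac{q'(w)}{q'(z)}-1\right|\le0.011\qquad\text{for }w\in D(z,10\rho(z)).
\end{equation}
In particular, $q$ is injective on this disc. Define $f(z)$ to be the point $w$ of this disc with $\lambda q(w)=-\ol{p(z)}$, when there is one. This is a single-valued, partially defined map, and it fixes the tame zeros. Call a tame zero \emph{free} if it is not the limit of the $f$-orbit of a critical point of $p$. An orbit has at most one limit, so at most $n-1$ tame zeros are not free.

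\medskip

\noindent{\bf Claim.} The number of free zeros is at most
$$CL\left(\int_{X\cap\Lambda_s}\omega\,d\ell+\int_{X\cap E}\omega|\nabla u|\,dA\right).$$

\begin{proof}[Proof of Claim]
Let $z_0$ be a free zero, put $\rho_0=\rho(z_0)$, and use the coordinate
$$\chi(z)=\frac{q(z)-q(z_0)}{\rho_0q'(z_0)},\qquad z\in D(z_0,10\rho_0).$$
By (\ref{eq:affine}), $|\rho_0\chi'-1|\le0.011$. So $\chi^{-1}$ is defined on $\DD_4$, maps it into $D(z_0,5\rho_0)$, and maps $\DD_3$ into $D(z_0,3.1\rho_0)$. Define an anti-holomorphic function $g$ on $\DD_4$ by
$$g(\chi(z))=\frac{-\ol{p(z)}/\lambda-q(z_0)}{\rho_0q'(z_0)}.$$
Its fixed points correspond to zeros of $F_\lambda$, and $|g'(\chi(z))|=|p'(z)/(\lambda q'(z))|$. Whenever $\zeta$ and $g(\zeta)$ both lie in $\DD_3$, we have $f(\chi^{-1}(\zeta))=\chi^{-1}(g(\zeta))$. By (\ref{eq:mult}), the free zeros in $D(z_0,\rho_0/2)$ therefore correspond to fixed points that satisfy the hypotheses of Lemma \ref{lemma:fatou}.

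Part (a) of that lemma gives a connected set $K\subset D(z_0,3.1\rho_0)$ that contains $z_0$, reaches distance $2\rho_0$ from $z_0$, and satisfies $|g\circ\chi|<3$ on $K$. This has two consequences.

First, $|p|\le1.003|\lambda q(z_0)|$ on $K$, so $u\le1$ on $K$ by (\ref{eq:affine}).

Second, $g\circ\chi$ is the conjugate of a polynomial of degree $n$. Lagrange interpolation at points $y_0,\dots,y_n\in K$ with $|y_j-z_0|=j\rho_0/n$ gives, on $D(z_0,5\rho_0)$,
$$|g\circ\chi|\le3\sum_{j=0}^n\frac{(6n)^n}{j!\,(n-j)!}\le e^{5n}.$$
By part (b), $D(z_0,\rho_0/2)$ contains at most $C\log(5n/\tau)\le CL$ free zeros.

Next let $r=\rho_0/10$ and $D=D(z_0,r)$. We show that
\begin{equation}\label{eq:cell}
\int_{D\cap\Lambda_s}\omega\,d\ell+\int_{D\cap E}\omega|\nabla u|\,dA\ge c.
\end{equation}
Note that $\omega\ge c/r$ on $D$, and that $D$ contains no zero of $q$. If $u<2$ on $\frac12D$, then $u$ is harmonic in $D(z_0,r/200)$ by (\ref{eq:schwarz}). As $u(z_0)=s$, every circle about $z_0$ in that disc meets $\Lambda_s$, and $\ell(D\cap\Lambda_s)\ge r/200$. Otherwise, by the maximum principle, every circle about $z_0$ with radius in $(r/2,r)$ has a point where $u\ge2$. It also meets $K$, where $u\le1$. Hence $\int_{D\cap E}|\nabla u|\,dA\ge r/2$. This proves (\ref{eq:cell}).

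Choose a maximal family of free zeros $z_i$ for which the discs $D(z_i,\rho(z_i)/10)$ are disjoint. Since $\rho$ is $\frac1{1000}$-Lipschitz, the discs $D(z_i,\rho(z_i)/2)$ contain all free zeros. Since $z_i\notin\cC\cup\cN$, the part of $D(z_i,\rho(z_i)/10)$ where $|u|\le2$ lies in $X$. Summing (\ref{eq:cell}) over $i$ proves the Claim.
\end{proof}

By (\ref{eq:w2}) and (\ref{eq:w3}), the mean over $Y$ of the bound in the Claim is at most $CL^7m\Gamma$. Adding Lemma \ref{lemma:core}, (\ref{eq:N}) and (\ref{eq:S}), we get
$$\cM(\CC)\le(n-1)+\tfrac12(1+1/L)^2m^2+CL^7m\Gamma.$$
By (\ref{eq:error}), this completes the proof of Proposition \ref{prop:tile}.

\subsection{From tiles to the exceptional set}

Assume first that $pq$ has only simple zeros. The critical set $Z=\{|p'q|=|pq'|\}$ of $\phi$ is a real algebraic curve of degree at most $4n$. It avoids the zeros of $pq$ and has $O(n^2)$ connected components. The map $\phi:\{pq\ne0\}\to\CC\setminus\{0\}$ is proper, so $N(\lambda)$ is locally constant off $\phi(Z)$.

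The preimage under $\phi$ of a circle about $0$, or of a line through $0$, lies on a curve of degree at most $2n$, of the form $|p|^2=a|q|^2$ or $\Im(e^{i\vartheta}pq)=0$. Two curves of the same family have no common component. So all but finitely many of these curves have no component in common with $Z$, and they meet $Z$ in at most $8n^2$ points.

Cover the annulus $2^{-1/2}\le|\lambda|\le2^{1/2}$ by tiles with sides between $e^{-L}$ and $2e^{-L}$, cut out by $O(e^L)$ circles and rays that avoid the finitely many exceptions. A tile that meets $\phi(Z)$ either meets it on its boundary or contains the image of a whole component of $Z$. Hence there are at most $Cn^2e^L$ such tiles, and their total area is at most $Cn^2e^{-L}$. On every other tile $N$ is constant, so it equals its mean. After rescaling $q$, Proposition \ref{prop:tile} gives
$$N(\lambda)\le3n+m^2+C(n+m^2)/L$$
for $1\le|\lambda|\le2$ outside a set of area $Cn^2e^{-L}$. The second assertion of the proposition bounds the mean in Theorem \ref{thm:mean} by $n+m^2+C(n+m^2)/L$ when $e^{-L}\le h\le1/2$. Larger $h$ are handled by subdividing $[0,h]$ and rescaling $q$.

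For general $p,q$, take approximating pairs $(p_k,q_k)$ of the same degrees whose products have simple zeros, and let $N_k(\lambda)$ count their zeros. For almost every $\lambda$, all zeros of $F_\lambda$ are nonsingular, except possibly the at most $m$ common zeros of $p$ and $q$. Nonsingular zeros persist under perturbation, so $N(\lambda)\le m+\liminf N_k(\lambda)$. By Fatou's lemma both conclusions remain valid with an additional term $m\le(n+m^2)/\sqrt n$. Theorems \ref{thm:main} and \ref{thm:mean} follow for any fixed $\kappa<\beta/8$. \qed

\section{Proof of Lemma \ref{lemma:length} using the Lewis--Wu theorem}\label{sec:length}

Littlewood \cite{Lit} conjectured, and Lewis and Wu \cite{LewisWu} proved, that there is an absolute constant $\alpha\in(0,1/2)$ such that
\begin{equation}\label{eq:LW}
\int_{\DD_1}\frac{|P'|}{1+|P|^2}\,dA\le Cd^{1/2-\alpha}
\end{equation}
for every polynomial $P$ of degree at most $d$, where $d\ge1$. We take $\beta=\alpha/7$, and we scale so that $r=1$. By the area formula for $\log R$,
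\begin{equation}\label{eq:energy}
\int_E|\nabla u|^2\,dA=2\pi n.
\end{equation}

\subsection{Proof of (\ref{eq:len1})}

By (\ref{eq:energy}) and the Cauchy--Schwarz inequality, the integral is at most $C\sqrt n$. This suffices if $m\ge n^{2/3}$, so assume $m<n^{2/3}$. Cover $B$ by $O(\delta^{-2})$ discs $D$ of radius $\delta=n^{-5/12}$, such that the discs $4D$ have bounded overlap.

\medskip

\noindent{\bf Case 1:} The closure of $4D$ contains a pole, or $E$ occupies at most a fraction $n^{-1/6}$ of $D$. The part of $E$ in all such discs has area at most $C(m\delta^2+n^{-1/6})\le Cn^{-1/6}$. By (\ref{eq:energy}) and Cauchy--Schwarz, it contributes at most $Cn^{1/2-1/12}$.

\medskip

\noindent{\bf Case 2:} All other discs. The function $v=\max(u-2,0)$ is subharmonic away from the poles. Its Riesz measure $\varpi$ is the pullback by $R$ of the uniform probability measure on the circle of radius $e^2$, so it has total mass $n$. On $4D$ write $v=h-G$, where $G$ is the Green potential of $\varpi|_{4D}$ and $h\ge v\ge0$ is harmonic.

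On $E\cap D$ we have $h=G$. The Green function is at most $\log(8\delta/|z-w|)$, and $E\cap D$ has area at least $n^{-1/6}\pi\delta^2$. So the mean of $G$ over $E\cap D$ is at most $C\varpi(4D)\log n$. Harnack's inequality now gives $|R|\le e^{T}$ on $3D$, where $T=2+C\varpi(4D)\log n$.

Therefore a Taylor polynomial $P$ of $R$, of degree at most $CT$, satisfies $|R-P|+\delta|R'-P'|\le1$ on $D$. On $E\cap D$ we have $|P|\le e^2+1$ and $|\nabla u|\le|P'|+1/\delta$. By (\ref{eq:LW}), rescaled to $D$,
$$\int_{E\cap D}|\nabla u|\,dA\le C\delta\,(1+\varpi(4D)\log n)^{1/2-\alpha}.$$
Since $\sum_D\varpi(4D)\le Cn$, concavity bounds the sum over $D$ by
$$C\delta^{-1}(n\delta^2\log n)^{1/2-\alpha}\le Cn^{1/2-\alpha/6}\sqrt{\log n}\le C\Gamma.$$

\subsection{Proof of (\ref{eq:len2})}

For $z\in B$ with $|u(z)|\le1/2$, let $d(z)>0$ be the smaller of $1$ and the distance from $z$ to $\{u\ge2\}$. For $\delta=1,\frac12,\frac14,\dots$, choose a maximal $(\delta/100)$-separated set $Z_\delta$ among the points with $\delta\le d(z)<2\delta$. The discs $D(z,\delta/100)$, $z\in Z_\delta$, taken over all $\delta$, cover $\Lambda_s\cap B$ for every $s\in I$.

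Fix such a disc. For real $y$ with $|y|\le\delta/100$, the function
$$x\longmapsto R(z+iy+x)\,\ol{R(z+iy+\ol x)}-e^{2s}$$
is holomorphic and bounded by $2e^4$ in $|x|<\delta/2$. By Jensen's formula, the horizontal chord at height $y$ meets $\Lambda_s$ in at most
$$C\log\frac{2e^4}{\big|\,|R(z+iy)|^2-e^{2s}\big|}$$
points. The mean of this quantity over $s\in I$ is at most $C\log(e/|I|)$, and the same holds for vertical chords. So the mean length of $\Lambda_s$ in the disc is at most $C\delta\log(e/|I|)$. It remains to show that
\begin{equation}\label{eq:whitney}
\sum_\delta\delta\,\#Z_\delta\le C\Gamma\log n.
\end{equation}

Clearly $\#Z_1\le C$, so let $\delta<1$. The discs $D(z,5\delta)$, $z\in Z_\delta$, have bounded overlap. At most $C\min(m,\delta^{-2})\le C\sqrt m/\delta$ of them contain a pole, and $\sqrt m\le\Gamma$.

Suppose that $D(z,5\delta)$ contains no pole, and take $z'$ with $u(z')\ge2$ and $|z-z'|=d(z)$. Consider the circles about $z'$ with radius between $d(z)$ and $d(z)+\delta/100$. Each lies in $D(z,5\delta)$. Each has a point where $u\le1$, by (\ref{eq:schwarz}), and a point where $u\ge2$, by the maximum principle. Hence
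$$\int_{D(z,5\delta)\cap E}|\nabla u|\,dA\ge\frac\delta{100},\qquad\text{and so}\qquad\int_{D(z,5\delta)\cap E}|\nabla u|^2\,dA\ge c.$$
The first inequality and (\ref{eq:len1}), applied to $6B$, give $\delta\,\#Z_\delta\le C\Gamma$. The second and (\ref{eq:energy}) give $\#Z_\delta\le Cn$. Using the former for $\delta\ge1/n$ and the latter for $\delta<1/n$, we obtain (\ref{eq:whitney}). \qed

\section{Proof of Lemma \ref{lemma:fatou} using harmonic measure}\label{sec:fatou}

Part (a) is the classical argument for Fatou's theorem \cite[Sec.~8]{Milnor}. Part (b) adapts the idea behind the Denjoy--Carleman--Ahlfors theorem on asymptotic values.

\subsection{Proof of (a)}

Let $V_j$ be the set of points whose orbits stay in $\DD_3$ and converge to $\zeta_j$. These sets are open and disjoint, and they contain no critical points. In particular, $\varrho_j=|g'(\zeta_j)|>0$.

Let $\Phi$ be the Koenigs function of the holomorphic map $g\circ g$ at $\zeta_j$. It extends to $V_j$ by its functional equation, and $\Phi'\ne0$ there. The function $\ol{\Phi\circ g}$ satisfies the same equation, so it is a constant multiple of $\Phi$. After a rotation, $\Phi\circ g=\varrho_j\ol\Phi$.

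Let $\psi_j$ be the branch of $\Phi^{-1}$ with $\psi_j(0)=\zeta_j$, on the largest disc about $0$ to which it extends with values in $V_j$. This disc is finite by Liouville's theorem, and we normalize it to be $\DD_1$. Then $\psi_j$ is univalent and
$$g(\psi_j(\xi))=\psi_j(\varrho_j\ol\xi),\qquad\xi\in\DD_1.$$
Put $\Delta_j=\psi_j(\DD_1)$. If $\ol{\Delta_j}\subset\DD_3$, then $g(\ol{\Delta_j})\subset\Delta_j$, so $\ol{\Delta_j}\subset V_j$. Then $\Phi$ is locally invertible at every point of $\ol{\Delta_j}$, and $\psi_j$ extends across the unit circle. This contradicts maximality.

\subsection{Proof of (b)}

We may assume that $\theta:=16e^{-k/72}/\tau\le1/100$, since otherwise there is nothing to prove. The domains $\Delta_j$ are disjoint, so at least $k/2$ of them have area at most $18\pi/k$. We keep only these.

If $\psi_j(\xi)=\sum c_l\xi^l$ has modulus at least $3/2$, then by Cauchy--Schwarz
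$$\frac14\le|\psi_j(\xi)-\zeta_j|^2\le\sum_{l\ge1}l|c_l|^2\sum_{l\ge1}\frac{|\xi|^{2l}}l\le\frac{18}k\log\frac1{1-|\xi|^2}.$$
Thus $1-|\xi|\le e^{-k/72}$. By (a), there is $\xi_j$ with $|\xi_j|=1$ such that the curve $\psi_j(t\xi_j)$, $0\le t<1$, contains an arc $\gamma_j$ crossing the annulus $A=\{3/2<|\zeta|<5/2\}$. Put
$$a_j=\psi_j(\varrho_j\ol{\xi_j}),\qquad d_j=\tfrac14\tau\,|\psi_j'(\varrho_j\ol{\xi_j})|.$$
Apply the Koebe one-quarter and growth theorems to $\psi_j$ on $D(\varrho_j\ol{\xi_j},\tau)$. They give $D(a_j,d_j)\subset\Delta_j$, and $|g-a_j|\le\theta d_j$ on $\gamma_j$. Since $a_i\notin\Delta_j$ for $i\ne j$,
\begin{equation}\label{eq:sides}
|g-a_j|\le|a_i-a_j|/100\quad\text{on }\gamma_j.
\end{equation}

We also need a crude lower bound for $|a_i-a_j|$. By Cauchy's estimates, $|g'|\le e^T$ in $\DD_3$ and $|g'|<1$ in $D(\zeta_j,\tau e^{-T})$. Hence $|\zeta_i-\zeta_j|\ge\tau e^{-T}$. By the Schwarz lemma for $\psi_j$, the $l$-th iterate of $a_j$ is within $4(1-\tau)^l$ of $\zeta_j$. For $l=\lceil\tau^{-1}(T+\log(16/\tau))\rceil$, the $l$-th iterates of $a_i$ and $a_j$ are therefore at least $\tau e^{-T}/2$ apart. Each step expands distances by at most $e^T$, so
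\begin{equation}\label{eq:sep}
\log\frac1{|a_i-a_j|}\le C(T/\tau)^2.
\end{equation}

The disjoint arcs $\gamma_j$ cut $A$ into at least $k/2$ Jordan quadrilaterals. One of them, say $G$ with sides $\gamma_i$ and $\gamma_j$, has area at most $8\pi/k$. Consider the anti-holomorphic function
$$h=\frac{(g-a_i)(g-a_j)}{(a_i-a_j)^2}.$$
By (\ref{eq:sides}), $|h|\le1/50$ on the two sides. By (\ref{eq:sep}), $\log|h|\le C(T/\tau)^2$ on $\ol G$. The circle $|\zeta|=2$ goes once around $A$, so it crosses $G$ from one side to the other. On the way it passes a point $\zeta^*\in G$ where $|g-a_i|=|g-a_j|$, and there $|h|\ge1/4$.

We now use Beurling's estimate \cite{Beur}: if $\Psi$ is holomorphic in $\DD_1$, $\Psi(0)=0$ and $\int|\Psi'|^2dA\le\pi$, then $|\Psi|\ge t$ on at most a fraction $e^{1-t^2}$ of the unit circle. Apply it, after translating and scaling, to a Riemann map of $\DD_1$ onto $G$ that sends $0$ to $\zeta^*$. The two ends of $G$ are at distance at least $1/2$ from $\zeta^*$, so their harmonic measure at $\zeta^*$ is at most $e^{1-k/32}$. Since $\log|h|$ is subharmonic,
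$$\log\tfrac14\le\log\tfrac1{50}+Ce^{-k/32}(T/\tau)^2.$$
Hence $k\le C\log(T/\tau)$. \qed

\section{Proof of Theorem \ref{thm:sharp}}\label{sec:examples}

\subsection{The term $m^2$}

We use a lacunary construction; the count $n+m(m+1)$ that it produces was obtained deterministically in \cite{KLS}. For $0\le k\le m$, let $z^{(k)}$ mean $\ol z^k$ if $m-k$ is even, and $z^k$ if $m-k$ is odd. Let $p_0$ be a polynomial of degree $n$ divisible by $z^{m+1}$. For $\xi_k\ne0$ and $t>0$, put
\begin{equation}\label{eq:chain}
F(z)=p_0(z)+\sum_{k=0}^m\xi_k\,t^{(m+1-k)^2-1}z^{(k)}.
\end{equation}
As $t\to0$, the $k$-th term dominates everything else on the circle $|z|=t^{2(m+1-k)}$. When $m-k$ is even and $k\ge1$, the winding number of $F$ thus falls from $k-1$ to $-k$ between consecutive circles. If all zeros are nonsingular, $F$ has at least
$$\sum_{1\le k\le m,\ m-k\text{ even}}(2k-1)=\frac{m(m+1)}2$$
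sense-reversing zeros near the origin, and $N_F\ge n+m(m+1)$.

Take $p_0=\xi z^n$, with $\xi,\xi_0,\dots,\xi_m$ independent standard complex Gaussians. The zeros are almost surely nonsingular, and the domination holds with probability tending to $1$ as $t\to0$. This proves (a).

For (b), take $\xi_k=1$, and let $q$ come from the terms with $m-k$ even. The count above then applies to $F_\lambda$, for almost every $\lambda$ with $|\lambda-1|\le n^{-2}$. (An arbitrarily small perturbation makes $p$ and $q$ coprime and changes none of the winding numbers.) This already proves (b) when $m\ge n^{2/3}$.

\subsection{The term $3n$}

Let $m<n^{2/3}$. We choose $p_0$ so as to imitate, on most of the unit circle, a radial example of the kind used in \cite[Sec.~4]{LRZ}. Fix a small $\gamma>0$, and let
$$K=\{re^{i\vartheta}:\tfrac12\le r\le2,\ \gamma\le\vartheta\le2\pi-\gamma\}.$$
This compact set has connected complement and omits $0$. By the Bernstein--Walsh theorem \cite[Sec.~6.3]{Rans}, polynomials approximate $1/z$ on $K$ at a geometric rate. So there is $P$ of degree $O_\gamma(\log n)$ with $|zP(z)-1|\le n^{-2}$ on $K$. Put $l=n+m$ and
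$$p_0(z)=-z^{m+1}P(z)^{2m+1}-\frac m{l\sqrt e}\,z^n.$$
For large $n$ this has degree $n$. Substitute $z=\exp((\xi+2\pi ij)/l)$, with $j$ an integer and $|\xi|\le1$. Uniformly for $z\in K$ and $|\lambda-1|\le n^{-2}$,
$$\frac l{2m}\,z^m\big(p_0(z)+\ol{\lambda z^m}\big)=\Re\xi-\tfrac12e^{\xi-1/2}+o(1).$$
At $\xi=1/2$ the limit function vanishes, its $\partial$-derivative is $0$, and its $\ol\partial$-derivative is $1/2$. So it has winding number $-1$ on a small fixed circle about that point.

Letting $j$ vary, we obtain at least $(1-\gamma)n$ disjoint discs in $K$ around which $p_0+\ol{\lambda z^m}$ has winding number $-1$. These winding numbers persist when the terms with $k<m$ in (\ref{eq:chain}) are added and $t$ is small. By (\ref{eq:arg}),
$$N(\lambda)\ge n+m(m+1)+2(1-\gamma)n$$
for almost every $\lambda$ with $|\lambda-1|\le n^{-2}$. This proves (b). \qed

\section{Concluding remarks}

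Although Wilmshurst's bound is false in general, it gives the correct asymptotic maximum once a set of area $\exp(-n^\kappa)$ is removed from each pencil. Its terms have separate origins: $n$ comes from the argument principle, a further $2n$ from the critical points of $p$, and $m^2$ from B\'ezout's theorem at the scales where $p$ and $q$ have nearly equal numbers of zeros.

The exponent $\kappa$ supplied by the proof is very small, and we have not determined the true size of the error terms. The Lewis--Wu theorem is needed only when $m$ is close to $\sqrt n$ on a logarithmic scale; elsewhere the Cauchy--Schwarz bound $C\sqrt n$ in (\ref{eq:len1}) would suffice. Is the second term in Theorem \ref{thm:mean} governed by the best exponent in (\ref{eq:LW})?

Our argument needs both the modulus and the phase of $\lambda$ to vary. It therefore does not cover models with real or discrete coefficients, and it would be interesting to know which of them obey Wilmshurst's bound.

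\end{document}
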